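\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\length}{\mathcal{L}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ind}{ind}
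\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\pr}{pr}
\allowdisplaybreaks

\begin{document}

\title[Exponential convergence to elastica]{Nondegeneracy of closed elasticae and exponential convergence of Sobolev gradient trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every trajectory of the $H^2(ds)$-gradient flow of the modified elastic energy of closed curves in $\R^n$ converges exponentially, in each Sobolev space $H^m$ containing the initial curve. The reason is that every closed elastica is nondegenerate modulo symmetries. We compute all Morse indices, and for $n\ge3$ we find the limit and the exact rate for an open dense set of initial curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the speed at which gradient trajectories of the modified elastic energy
\[
\E(\gamma):=\int_\gamma k^2\,ds+\lambda^2\length(\gamma)
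\]
approach their limits. Here $\gamma:S^1=\R/\Z\to\R^n$, $n\ge2$, is an immersion with curvature $k$, arc length parameter $s$ and length $\length(\gamma)$, and $\lambda>0$ is fixed. A critical point of $\E$ will be called an \emph{elastica}. The planar ones are the circle, the figure eight and their multiple covers. There are also infinitely many non-planar ones, which were classified by Langer and Singer \cite{LS84}.

Langer and Singer \cite{LS85} also introduced the curve-straightening flow, and showed that the simple circle is the only stable closed elastica in $\R^3$. Stability in the plane is treated in \cite{AKS}, and the second variation of the figure eight as an elastic rod in \cite{IS}. For the $L^2(ds)$-gradient flow of $\E$, known as the elastic flow, global existence and subconvergence are due to Polden \cite{Polden} and to Dziuk, Kuwert and Sch\"atzle \cite{DKS}. Convergence up to reparametrisation was obtained from \L ojasiewicz--Simon inequalities in \cite{DPS} for open curves and in \cite{MP} for closed curves.

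Okabe and Schrader \cite{OS} replaced the $L^2(ds)$-metric by
\[
\ip{v,w}_{H^2(ds),\gamma}:=\int_\gamma\bigl[\ip{v,w}+\ip{v_s,w_s}+\ip{v_{ss},w_{ss}}\bigr]\,ds
\]
and studied the corresponding gradient flow
\begin{equation}\label{GF}\tag{GF}
\partial_t\gamma=-\grad\E_\gamma,\qquad\gamma(0)=\gamma_0 .
\end{equation}
Let $\I^m$ be the set of immersions in $H^m(S^1,\R^n)$. They proved that for $\gamma_0\in\I^2$ the solution is global and converges in $H^2$ to an elastica $\gamma_\infty$, with no reparametrisation or translation. Their approach has since been carried over to tangent-point energies \cite{DF}, and a \L ojasiewicz--Simon inequality has recently been applied to the area-constrained elastic flow \cite{HSW}.

In these arguments the \L ojasiewicz exponent comes from analyticity and is not identified, so they give at best algebraic decay of unknown order. Exponential rates for elastic flows are available in situations where the limit is circular, see for example \cite{GM}. We know of no exponential rate for arbitrary initial curves, either for \eqref{GF} or for the elastic flow.

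Here we obtain such a rate. For an elastica $\sigma$ define the self-adjoint operator $\He_\sigma$ on $H^2(S^1,\R^n)$ and the number $\mu(\sigma)$ by
\[
\ip{\He_\sigma v,w}_{H^2(ds),\sigma}=d^2\E_\sigma(v,w),\qquad
\mu(\sigma):=\inf\bigl(\spec\He_\sigma\cap(0,\infty)\bigr).
\]
We will see that $0<\mu(\sigma)\le2$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $m\ge2$ be an integer and $\gamma_0\in\I^m$. Let $\gamma$ be the solution of \eqref{GF}, $\gamma_\infty$ its limit, and $\mu=\mu(\gamma_\infty)$.
\begin{enumerate}
\item[(i)] The curves $\gamma(t)$ and $\gamma_\infty$ belong to $\I^m$, and for every $\nu<\mu$ there is $C$ such that
\[
\|\gamma(t)-\gamma_\infty\|_{H^2}\le Ce^{-\mu t},\qquad
\|\gamma(t)-\gamma_\infty\|_{H^m}\le Ce^{-\nu t}\qquad(t\ge0).
\]
\item[(ii)] Suppose that $\mu<2$. This always holds if $n\ge3$, or if $\gamma_\infty$ is a possibly multiply covered circle. Then there are $\mu'>\mu$, $C>0$ and $v_\infty\in H^m$ with $\He_{\gamma_\infty}v_\infty=\mu v_\infty$ such that
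\[
\|\gamma(t)-\gamma_\infty-e^{-\mu t}v_\infty\|_{H^m}\le Ce^{-\mu't}\qquad(t\ge0).
\]
\end{enumerate}
\end{theorem}

The second theorem describes the set of curves with a given limiting shape, and shows that the rate in (ii) is optimal. Let $\cC(\sigma)$ be the orbit of an elastica $\sigma$ under Euclidean isometries and $H^2$-reparametrisations. Let $\cB(\sigma):=\{\gamma_0\in\I^2:\gamma_\infty\in\cC(\sigma)\}$ be its basin, and let $\ind\sigma$ be the Morse index of $\E$ at $\sigma$.

\begin{theorem}\label{basins}
Each $\cB(\sigma)$ is a smooth embedded submanifold of $\I^2$ of codimension $\ind\sigma$, on which $\gamma_0\mapsto\gamma_\infty$ is smooth. If $\mu(\sigma)<2$, then $v_\infty\ne0$ on an open dense subset of $\cB(\sigma)$. Moreover, for all $\gamma_0$ in an open dense subset of $\I^2$ the following holds.
\begin{enumerate}
\item[(i)] If $n=2$, the limit is a possibly multiply covered circle or the once covered figure eight.
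\item[(ii)] If $n\ge3$, the limit is a once covered circle of radius $1/\lambda$, and the quantity $e^{\mu_*t}\|\gamma(t)-\gamma_\infty\|_{H^2}$ has a finite positive limit, where
\[
\mu_*=\min\Bigl\{\frac{2\lambda^4}{1+\lambda^2+\lambda^4},\ \frac{24\lambda^4}{1+4\lambda^2+16\lambda^4}\Bigr\}.
\]
\end{enumerate}
\end{theorem}

Both theorems rest on the fact that $\E$ is a Morse--Bott function.

\begin{theorem}\label{MB}
For every elastica $\sigma$ in $\R^n$ of constant speed,
\begin{equation}\label{kernel}
\ker\He_\sigma=\{f\sigma_s+\Omega\sigma+c:\ f\in H^2(S^1,\R),\ \Omega\in\so(n),\ c\in\R^n\}.
\end{equation}
Furthermore
\[
\ind\sigma=\begin{cases}
2(n-2)(N-1)&\text{for the $N$-fold circle},\\
2N-2+(n-2)(2N-1)&\text{for the $N$-fold figure eight},\\
2N-3+2(n-3)(\omega-1)&\text{if $\sigma$ is not planar}.
\end{cases}
\]
In the last case $N$ is the number of periods of the curvature, and $\omega\ge1$ is the number of turns of the unit tangent about the vector $J$ in \eqref{EL}.
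\end{theorem}

Theorem \ref{MB} does not depend on the metric, so it also improves the convergence theorem of \cite{MP}.

\begin{corollary}\label{L2}
Let $\gamma$ be the elastic flow of a smooth closed immersed curve in $\R^n$. There are a smooth elastica $\gamma_\infty$ and $c>0$ such that $\|\gamma(t)-\gamma_\infty\|_{C^m}\le C_me^{-ct}$ for all $m$ and all $t\ge0$. No reparametrisation is needed.
\end{corollary}

For circles, Theorem \ref{MB} is an elementary Fourier computation which we do not claim as new. In the other cases we use Kirchhoff's observation that the unit tangent moves like a spherical pendulum, and we reduce the second variation to the Hessian of an action function of two or three parameters. Counting negative directions in this way is familiar from \cite{Maddocks,GSS}. The key point is that, for a closed curve, the relevant determinant of elliptic integrals can be evaluated in closed form (Lemma \ref{periods}). Its non-vanishing is closely related to the monotonicity of the closing angle proved in \cite{LS84} and generalised in \cite{IS}; compare also Horozov's nondegeneracy theorem for the spherical pendulum \cite{Horozov}. The index formula recovers the stability results of \cite{LS85,AKS}, which already single out the shapes appearing in Theorem \ref{basins}.

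To pass from nondegeneracy to dynamics we adapt three known ideas. The Morse--Bott property gives the \L ojasiewicz exponent $1/2$ (see \cite{Feehan}). Stable manifolds are constructed by the implicit function theorem in a space of trajectories, as in \cite{Irwin}. Higher regularity follows from reparametrisation invariance by the argument of Ebin and Marsden \cite{EM} (see also \cite{Bruveris}), which we apply on the whole time interval $[0,\infty)$.

Section \ref{sec:form} sets up the flow and its linearisation. Theorem \ref{MB} is proved in Section \ref{sec:nondeg}. Section \ref{sec:LS} contains the optimal gradient inequality and the estimates for $\mu$. The convergence results are proved in Section \ref{sec:conv}. Two lemmas on quadratic forms are deferred to Appendix \ref{app}.

\section{Formulation}\label{sec:form}

\subsection{The flow and its symmetries}
Put $X:=H^2(S^1,\R^n)$ and $F:=-\grad\E$. We take the following result as our starting point.

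\begin{theorem}[{\cite[Theorem 1.1]{OS}}]\label{OSthm}
For each $\gamma_0\in\I^2$ there is exactly one solution $\gamma\in C^1([0,\infty),\I^2)$ of \eqref{GF}, and $\gamma(t)$ tends in $H^2$ to an elastica $\gamma_\infty$.
\end{theorem}

Let $u$ be the parameter on $S^1$. The maps $\gamma\mapsto|\gamma_u|^{\pm1}$ are smooth from $\I^2$ to the algebra $H^1$. The metric and the energy
\begin{equation}\label{Eparam}
\E(\gamma)=\int\Bigl[\frac{|\gamma_{uu}|^2}{|\gamma_u|^3}-\frac{\ip{\gamma_{uu},\gamma_u}^2}{|\gamma_u|^5}+\lambda^2|\gamma_u|\Bigr]du
\end{equation}
are built from these maps by bounded multilinear operations, so they are smooth. The metric is equivalent to the $H^2$-product, locally uniformly in $\gamma$. Hence $F:\I^2\to X$ is smooth, and the flow maps $\Psi_t:\gamma_0\mapsto\gamma(t)$ are smooth local diffeomorphisms. At an elastica $DF(\sigma)=-\He_\sigma$.

Let $A\in O(n)$, $c\in\R^n$, and let $\phi$ be a $C^1$-diffeomorphism of $S^1$ of class $H^2$. Then $\gamma\mapsto A\gamma\circ\phi+c$ is a continuous affine automorphism of $X$ preserving $\E$ and the metric. It commutes with $\Psi_t$, and its linear part conjugates the operators $\He$ at corresponding points. Thus $\spec\He_\sigma$, $\mu(\sigma)$ and $\ind\sigma$ depend only on the orbit $\cC(\sigma)$.

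Each orbit contains a curve $\sigma$ of constant speed. We regard it as a unit speed curve on $\R/L\Z$, where $L=\length(\sigma)$. Along such a curve a prime denotes $\partial_s$, integrals are taken over $[0,L]$ with respect to $s$, and $T:=\sigma'$. By \cite[Proposition 4.1]{OS}, $\sigma\in H^4$ and $2\sigma''''+((3k^2-\lambda^2)\sigma')'=0$. Therefore
\begin{equation}\label{EL}
2T''+(3k^2-\lambda^2)T=J
\end{equation}
for a constant vector $J$. Since $k^2=|T'|^2$, this equation shows that $\sigma$ is smooth. Taking the product with $T$ and using $\int T=0$ gives
\begin{equation}\label{JT}
\ip{J,T}=k^2-\lambda^2,\qquad\int k^2=\lambda^2L .
\end{equation}

\subsection{The second variation}
We use the same letter for a symmetric bilinear form and its quadratic form. Let $\sigma$ be a unit speed elastica. For scalar or vector valued $w\in H^1(\R/L\Z)$ set
\[
\Q(w):=\int\bigl[2|w'|^2-(3k^2-\lambda^2)|w|^2\bigr].
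\]
This is the form of the operator $\Lambda:=-2\partial_s^2-(3k^2-\lambda^2)$, and \eqref{EL} reads $\Lambda T=-J$. Let
\[
\W_0:=\Bigl\{w\in H^1(\R/L\Z,\R^n):\ \ip{w,T}=0,\ \int w=0\Bigr\}.
\]

\begin{lemma}\label{reduction}
The inclusion $\supset$ holds in \eqref{kernel}, and $\ind\sigma=\ind(\Q|\W_0)$. The kernel of $\Q|\W_0$ contains $\R T'+\so(n)T$. If it equals this space, then \eqref{kernel} holds.
\end{lemma}

\begin{proof}
As $\sigma$ is smooth, the map
\begin{equation}\label{Xi}
\Xi(f,\Omega,c):=e^{\Omega}\,\sigma\circ(\mathrm{id}+f)+c
\end{equation}
is smooth from $H^2\times\so(n)\times\R^n$ to $X$. Near the origin its values lie in $\cC(\sigma)$. Differentiating $F\circ\Xi=0$ gives the first claim.

For $r>0$ we have $d\E_{r\sigma}=r^{-2}(d\E_\sigma-\lambda^2d\length_\sigma)+\lambda^2d\length_\sigma$. Differentiating at $r=1$,
\begin{equation}\label{dilation}
d^2\E_\sigma(\sigma,v)=2\lambda^2\int\ip{v',T}.
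\end{equation}
Given $v\in X$, let $\alpha$ be the mean of $\ip{v',T}$ and put
\[
f(s):=\int_0^s(\ip{v',T}-\alpha),\qquad v_0:=v-fT-\alpha\sigma,\qquad w:=v_0'.
\]
The map $v\mapsto(\alpha,w)$ is linear and onto $\R\times\W_0$. Since $|T+\varepsilon w|^2=1+\varepsilon^2|w|^2$, expanding \eqref{Eparam} gives $d^2\E_\sigma(v_0,v_0)=\Q(w)$. Using \eqref{dilation} and $fT\in\ker\He_\sigma$ we get
\begin{equation}\label{split}
d^2\E_\sigma(v,v)=2\lambda^2L\alpha^2+\Q(w).
\end{equation}
So the indices agree, and $v\in\ker\He_\sigma$ exactly when $\alpha=0$ and $w\in\ker(\Q|\W_0)$. The fields $v=T$ and $v=\Omega\sigma$ give $w=T'$ and $w=\Omega T$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{spectrum}
The spectrum of $\He_\sigma$ consists of $0$, $2$, and eigenvalues of finite multiplicity which can accumulate only at $2$. In particular $\ind\sigma<\infty$ and $0<\mu(\sigma)\le2$.
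\end{lemma}

\begin{proof}
Let $\Pi v:=\ip{v,T}T$, a bounded projection of $X$. By \eqref{Eparam},
\[
d^2\E_\sigma(v,\tilde v)=2\int\bigl[\ip{v'',\tilde v''}-\ip{v'',T}\ip{\tilde v'',T}\bigr]+\cdots,
\]
where in each omitted term at most one of $v,\tilde v$ is differentiated twice. Such terms define compact operators. The form $2\ip{(1-\Pi)v,\tilde v}_{H^2(ds)}$ has the same leading part. Thus $\He_\sigma-2(1-\Pi)$ is compact, and so is its adjoint $\He_\sigma-2(1-\Pi^*)$. Now $\He_\sigma$ vanishes on $\Pi X$, and $\Pi^*$ vanishes on the infinite dimensional $\He_\sigma$-invariant subspace $(\Pi X)^\perp$. So $\He_\sigma-2$ is compact on that subspace.
\end{proof}

\section{Nondegeneracy and Morse index}\label{sec:nondeg}

Let $\sigma$ be a unit speed elastica. If $J=0$, then \eqref{EL} and \eqref{JT} give $T''=-\lambda^2T$, so $\sigma$ is a covered circle of radius $1/\lambda$. Until Section \ref{sec:proofMB} we assume that $J\ne0$. Dilating curves by a factor $r$ and replacing $\lambda$ by $\lambda/r$ multiplies $\E$ by $1/r$ and $J$ by $1/r^2$. For the proof of Theorem \ref{MB} we may therefore assume $|J|=1$. We write $h:=\lambda^2$.

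\subsection{First integrals}
Let $V:=\operatorname{span}\{T(0),T'(0),J\}$ and $d:=\dim V$. By \eqref{EL}, the components of $T$ orthogonal to $V$ solve a homogeneous linear equation with zero initial data. So $T$ takes values in $V$, and by \eqref{EL} its values span $V$. Thus $d=2$ if $\sigma$ is planar and $d=3$ otherwise.

If $d=3$, then $b:=\det(T,T',J)$ is a nonzero constant by \eqref{EL}, and we orient $V$ so that $b>0$. If $d=2$ we put $b:=0$. Let $\zeta:=\ip{T,J}=k^2-h$. The Gram determinant of $T,T',J$ and the $J$-component of \eqref{EL} give
\begin{equation}\label{zeta}
\zeta'^2=P(\zeta),\qquad2\zeta''=P_\zeta(\zeta),\qquad\text{where }P(\zeta):=(h+a\zeta)(1-\zeta^2)-b^2,\quad a=1.
\end{equation}
The parameter $a$ will be varied later.

We have $\int\zeta=0$, and $\zeta\not\equiv0$ because $P_\zeta(0)=1$. Hence $\zeta_1:=\min\zeta<0<\zeta_2:=\max\zeta$. These are roots of $P$. They are simple, since otherwise $\zeta$ would be constant by uniqueness for the second equation in \eqref{zeta}. So $P$ has three distinct real roots and is positive on $(\zeta_1,\zeta_2)$. With $g:=h-b^2$ we have $P=-\zeta^3-h\zeta^2+\zeta+g$, and its discriminant is
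\begin{equation}\label{disc}
\Delta=4+h^2+18gh+4gh^3-27g^2>0 .
\end{equation}

If $d=2$ the roots are $\pm1$ and $-h$. The case $h>1$ contradicts $\int\zeta=0$, because then $[\zeta_1,\zeta_2]=[-1,1]$ and $\int_{-1}^1\zeta P^{-1/2}d\zeta<0$. So $h<1$ and $[\zeta_1,\zeta_2]=[-h,1]$. We can then write
\[
T=\cos\vartheta\,J+\sin\vartheta\,J^\perp,\qquad\vartheta:\R/L\Z\to(-\pi,\pi),
\]
where $J,J^\perp$ is an orthonormal basis of $V$. If $d=3$ then $P(\pm1)<0$, so $|\zeta|<1$. In a positive orthonormal basis of $V$ with last vector $J$,
\[
T=(\sin\vartheta\cos\varphi,\ \sin\vartheta\sin\varphi,\ \cos\vartheta),\qquad0<\vartheta<\pi,\qquad\varphi'=b\sin^{-2}\vartheta>0,
\]
and $\varphi$ increases by $2\pi\omega$ over $[0,L]$. In both cases
\begin{equation}\label{theta}
\vartheta'^2=U(\vartheta),\qquad2\vartheta''=U_\vartheta(\vartheta),\qquad\text{where }U:=h+a\cos\vartheta-b^2\sin^{-2}\vartheta,
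\end{equation}
the last term of $U$ being absent if $d=2$. The first equation is $k^2=h+\zeta$. The second follows from it because the zeros of $\vartheta'$ are isolated.

Let $N$ be the number of minimal periods of $\vartheta$ in $[0,L]$. For $d=2$ the curve is the $N$-fold figure eight. For $d=3$, $N$ is the number of periods of $k$.

\subsection{The period integrals}
Put $\ba:=(h,a)$ if $d=2$ and $\ba:=(h,a,b)$ if $d=3$, and let $\ba_0\in\R^d$ be the value belonging to $\sigma$. For $\ba$ near $\ba_0$ define
\[
\tau:=\oint\frac{d\zeta}{\sqrt P},\qquad Z:=\oint\frac{\zeta\,d\zeta}{\sqrt P},\qquad\text{and, if $d=3$,}\quad\Phi:=\oint\frac{b\,d\zeta}{(1-\zeta^2)\sqrt P}.
\]
The contour is a fixed complex loop enclosing $[\zeta_1,\zeta_2]$ and no other singularity. The branch of $\sqrt P$ is chosen so that each of these integrals is twice the real integral from $\zeta_1$ to $\zeta_2$. Thus $\tau>0$ is the period of $\zeta$, and $Z$ and $\Phi$ are the integrals of $\cos\vartheta$ and $b\sin^{-2}\vartheta$ over that period. In particular $Z(\ba_0)=0$.

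\begin{lemma}\label{periods}
At $\ba_0$ the partial derivatives of $Z$ and $\Phi$ satisfy
\[
Z_a=\frac{h\tau}{2(1-h^2)}>0\quad\text{if }d=2,\qquad\quad
2Z_a\Phi_b+Z_b^2=\frac{2h\tau^2}{\Delta}>0\quad\text{if }d=3.
\]
\end{lemma}

\begin{proof}
Let $I_j:=\oint\zeta^jP^{-3/2}d\zeta$ at $\ba_0$. Differentiation under the integral gives
\begin{equation}\label{derivs}
Z_a=\tfrac12(I_4-I_2),\qquad\text{and, if $d=3$,}\quad Z_b=bI_1,\quad\Phi_b=hI_0+I_1 .
\end{equation}
The identities $\oint d(\zeta^jP^{-1/2})=0$ for $j=0,1,2$ give in turn
\[
3I_2=I_0-2hI_1,\qquad I_3=-I_1-2gI_0,\qquad I_4=(1+4gh)I_0+4gI_1 .
\]
Writing $P^{-1/2}=P\cdot P^{-3/2}$ we also have
\[
\tau=-I_3-hI_2+I_1+gI_0,\qquad Z=-I_4-hI_3+I_2+gI_1 .
\]
Eliminating $I_2,I_3,I_4$,
\[
3\tau=(9g-h)I_0+(6+2h^2)I_1,\qquad3Z=-(2+6gh)I_0+(h-9g)I_1 .
\]
By \eqref{disc} this linear system has determinant $3\Delta$. Since $Z=0$, its solution is
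\[
I_0=\frac\tau\Delta(h-9g),\qquad I_1=\frac\tau\Delta(2+6gh).
\]
From $Z=0$ we also get $I_4-I_2=gI_1-hI_3=(h+g)I_1+2ghI_0$. So \eqref{derivs} becomes
\[
Z_a=\frac\tau\Delta(h+g+4gh^2-6g^2h),\qquad
Z_b=\frac{2b\tau}\Delta(1+3gh),\qquad
\Phi_b=\frac\tau\Delta(2+h^2-3gh).
\]
If $d=2$, then $g=h$ and $\Delta=4(1-h^2)^2$, which gives the first formula. If $d=3$, use $b^2=h-g$ and the polynomial identity
\begin{multline*}
(h+g+4gh^2-6g^2h)(2+h^2-3gh)+2(h-g)(1+3gh)^2\\
=4h+h^3+18gh^2+4gh^4-27g^2h=h\Delta .
\end{multline*}
This gives the second formula.
\end{proof}

\subsection{Variations parallel to $V$}
Let $\W:=\{w\in H^1(\R/L\Z,V):\ip{w,T}=0\}$.

\begin{proposition}\label{parallel}
On $\W\cap\W_0$ the form $\Q$ has index $2N-d$ and kernel $\R T'\oplus\so(V)T$.
\end{proposition}

\begin{proof}
\emph{Step 1: an extended functional.} For $(\theta,\ell;\ba)$ near $(\vartheta,1;\ba_0)$ in $H^1(\R/L\Z)\times\R\times\R^d$ let
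\[
\cA(\theta,\ell;\ba):=\int\bigl[\ell^{-1}\theta'^2+\ell\,U(\theta;\ba)\bigr].
\]
Let $\cG$ be the second derivative of $\cA$ at $(\vartheta,1;\ba_0)$ with respect to all variables. We claim that $\cG$ has index $2N+d-1$ and nullity $1$.

Choose the origin of $s$ so that $\vartheta'(0)>0$. Let $\theta_\ba$ solve \eqref{theta} with parameters $\ba$, with $\theta_\ba(0)=\vartheta(0)$ and $\theta_\ba'(0)>0$. Put $\ell_\ba:=\tau(\ba)/\tau(\ba_0)$ and $\vartheta_\ba(s):=\theta_\ba(\ell_\ba s)$. The period of $\theta_\ba$ is $2\tau(\ba)$ if $d=2$ and $\tau(\ba)$ if $d=3$, so $\vartheta_\ba$ is $L$-periodic. By \eqref{theta}, $(\vartheta_\ba,\ell_\ba)$ is a critical point of $\cA(\cdot,\cdot\,;\ba)$, and it depends smoothly on $\ba$.

Differentiating the critical point equation in $\ba$ shows that the tangent space of the family $\ba\mapsto(\vartheta_\ba,\ell_\ba;\ba)$ is $\cG$-orthogonal to $H^1\times\R\times\{0\}$. On the latter space $\cG$ has index $2N$ and nullity $1$, by Lemma \ref{freeperiod}. On the former it equals $d^2S$, where $S(\ba):=\cA(\vartheta_\ba,\ell_\ba;\ba)$. With $M:=L/\tau(\ba_0)$ we have
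\[
dS=\partial_\ba\cA=M(\tau\,dh+Z\,da-2\Phi\,db).
\]
Here and below the entries involving $b$ are dropped if $d=2$.

Under $(h,a,b)\mapsto(r^2h,r^2a,rb)$ the functions $\tau,Z,\Phi$ are multiplied by $r^{-1},r^{-1},1$. Hence at $\ba_0$ the vector $\mathbf e:=(2h,2a,b)$ satisfies
\[
d^2S(\mathbf e,\cdot)=-M(\tau\,dh+Z\,da)=-L\,dh,\qquad d^2S(\mathbf e,\mathbf e)=-2hL<0 .
\]
The $d^2S$-orthogonal complement of $\mathbf e$ is therefore $\{dh=0\}$. There $d^2S$ is given by
\[
MZ_a\quad(d=2),\qquad M\begin{pmatrix}Z_a&Z_b\\Z_b&-2\Phi_b\end{pmatrix}\quad(d=3).
\]
By Lemma \ref{periods} the number is positive and the matrix has negative determinant. So $d^2S$ is nondegenerate of index $d-1$, and the claim follows.

\emph{Step 2: removing the parameters.} Write variations as $(x,c;\dot h,\dot a,\dot b)$, and let $Y$ be the $(\dot h,\dot a)$-plane. Since $\cA$ is affine in $(h,a)$, the form $\cG$ vanishes on $Y$. Since $\int\cos\vartheta=0$, the $\cG$-product of $(\dot h,\dot a)\in Y$ with any variation whose first entries are $(x,c)$ equals
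\[
Lc\,\dot h-\dot a\int x\sin\vartheta .
\]
So $Y\cap\ker\cG=0$, and the $\cG$-orthogonal space of $Y$ is $Y\oplus X_*\oplus\R^{d-2}$. Here
\[
X_*:=\Bigl\{x\in H^1(\R/L\Z):\int x\sin\vartheta=0\Bigr\}
\]
and $\R^{d-2}$ is the $\dot b$-axis. By Lemma \ref{isotropic}, $\cG$ has index $2N+d-3$ and nullity $1$ on $X_*\oplus\R^{d-2}$.

Let $q(x):=\int[2x'^2+U_{\vartheta\vartheta}x^2]$. If $d=2$, the restricted form is $\tilde q:=q$. If $d=3$, put $f:=\partial_\vartheta(b\sin^{-2}\vartheta)$ and $R:=\int\sin^{-2}\vartheta$. The restricted form is then
\[
q(x)-4\dot b\int fx-2R\dot b^2=\tilde q(x)-2R\Bigl(\dot b+\frac1R\int fx\Bigr)^2,
\]
where $\tilde q(x):=q(x)+\frac2R(\int fx)^2$. In both cases $\tilde q|X_*$ has index $2N-1$ and nullity $1$.

\emph{Step 3: comparison with $\Q$.} Let $T_\varepsilon$ be a family of loops in the unit sphere of $V$, with $T_0=T$ and velocity $w\in\W$ at $\varepsilon=0$. There $\ip{\partial_\varepsilon^2T_\varepsilon,T}=-|w|^2$, so \eqref{EL} gives
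\[
\frac{d^2}{d\varepsilon^2}\Big|_{0}\int\bigl[|T_\varepsilon'|^2+\ip{J,T_\varepsilon}+h\bigr]
=\int\bigl[2|w'|^2+\ip{J-2T'',\partial^2_\varepsilon T_\varepsilon|_0}\bigr]=\Q(w).
\]
Let $\W_J:=\{w\in\W:\int\ip{w,J}=0\}$. If $d=2$, the integrand on the left is $\vartheta'^2+U$ in terms of the angle. So $w=x\,\partial_\vartheta T$ identifies $\Q|\W_J$ with $\tilde q|X_*$.

If $d=3$, the integrand is
\[
\vartheta'^2+U+\sin^2\vartheta\,(\varphi'-b\sin^{-2}\vartheta)^2+2b\varphi' ,
\]
and the integral of the last term does not vary. For $w=x\,\partial_\vartheta T+y\,\partial_\varphi T$ we obtain
\[
\Q(w)=q(x)+2\int\sin^2\vartheta\,(y'-fx)^2,
\]
and $w\in\W_J$ means $x\in X_*$. Let $y_x$ be the primitive, vanishing at $0$, of the mean zero function $fx-R^{-1}(\int fx)\sin^{-2}\vartheta$. Substituting $y=y_x+z$ gives
\[
\Q(w)=\tilde q(x)+2\int\sin^2\vartheta\,z'^2 .
\]
In both cases we conclude that $\Q|\W_J$ has index $2N-1$ and nullity $d-1$.

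\emph{Step 4: the remaining closing conditions.} For $e\in V$ orthogonal to $J$ put
\[
w_e:=\ip{T,J}e-\ip{T,e}J\in\W\cap\W_0 .
\]
Then $\Lambda w_e=-e$, so $\Q(w_e,w)=-\ip{e,\int w}$.

The map $w\mapsto\int w$ sends $\W$ onto $V$. Indeed, if $e_0\ne0$ were orthogonal to its range, the choice $w=e_0-\ip{e_0,T}T$ would show that $T$ is everywhere parallel to $e_0$. Hence the $w_e$ form a space of dimension $d-1$ on which $\Q$ vanishes and which meets $\ker(\Q|\W_J)$ trivially. Its $\Q$-orthogonal space in $\W_J$ is $\W\cap\W_0$. By Lemma \ref{isotropic}, $\Q$ has index $2N-d$ and nullity $2d-2$ there.

Finally, $T'\notin\so(V)T$, since $T'=\Omega T$ would make $k$ constant. As the values of $T$ span $V$, the space $\R T'\oplus\so(V)T$ has dimension $1+d(d-1)/2=2d-2$. It lies in the kernel by Lemma \ref{reduction}, so it is the whole kernel.
\end{proof}

\subsection{Variations orthogonal to $V$}
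Let $H^1_{zm}$ be the space of real $H^1$ functions on $\R/L\Z$ with mean zero.

\begin{proposition}\label{orthogonal}
The kernel of $\Q|H^1_{zm}$ is $\{\ip{T,e}:e\in V\}$. Its index is $2N-1$ if $d=2$ and $2\omega-2$ if $d=3$.
\end{proposition}

\begin{proof}
By the oscillation theorem \cite[Chapter 8, Theorem 3.1]{CL}, the $L$-periodic eigenvalues of $\Lambda$ satisfy $\nu_0<\nu_1\le\nu_2<\nu_3\le\nu_4<\cdots$. An eigenfunction for $\nu_0$ has no zeros, and one for $\nu_{2j-1}$ or $\nu_{2j}$ has exactly $2j$ zeros in $[0,L)$.

If $d=3$, the independent functions $\sin\vartheta\cos\varphi$ and $\sin\vartheta\sin\varphi$ lie in $\ker\Lambda$ and have $2\omega$ zeros each. So they span $\ker\Lambda$, and $\Lambda$ has index $2\omega-1$.

If $d=2$, then $\sin\vartheta\in\ker\Lambda$ has $2N$ zeros. Put $\chi:=\sin(\vartheta/2)$. From \eqref{theta},
\[
k^2=1+h-2\chi^2,\qquad\chi''=\chi^3-\tfrac14(3+h)\chi,\qquad\text{hence}\quad\Lambda\chi'=-\tfrac32(1+h)\chi' .
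\]
The function $\chi'=\frac12\vartheta'\cos(\vartheta/2)$ also has $2N$ zeros. Therefore $\nu_{2N-1}<\nu_{2N}=0$. So $\ker\Lambda=\R\sin\vartheta$, and $\Lambda$ has index $2N$.

In both cases $\Lambda\zeta=-1$, so $\Q(\zeta,\phi)=-\int\phi$ and $\Q(\zeta)=0$. By Lemma \ref{isotropic} with $Y=\R\zeta$, restriction to $H^1_{zm}$ lowers the index by one and adds $\zeta=\ip{T,J}$ to the kernel.
\end{proof}

\subsection{The Morse--Bott property}\label{sec:proofMB}

\begin{proof}[Proof of Theorem \ref{MB}]
If $\sigma$ is a circle, let $V$ be the plane spanned by the values of $T$, put $d=2$, and define $\W$ as before. In all cases an orthonormal basis of $V^\perp$ gives a $\Q$-orthogonal decomposition
\[
\W_0=(\W\cap\W_0)\oplus(H^1_{zm})^{n-d}.
\]
For $J\ne0$ the summands are described by Propositions \ref{parallel} and \ref{orthogonal}.

For the $N$-fold circle, $L=2\pi N/\lambda$ and $\Q(w)=2\int[|w'|^2-\lambda^2|w|^2]$. Elements of $\W$ have the form $xT'/\lambda$, and
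\begin{equation}\label{Qcircle}
\Q(xT'/\lambda)=2\int x'^2 .
\end{equation}
So on $\W\cap\W_0$ the index is $0$ and the kernel is $\R T'$. By Fourier series, on $H^1_{zm}$ the index is $2(N-1)$ and the kernel is $\{\ip{T,e}:e\in V\}$.

Adding the indices gives the stated values. For $e\in V$ and $e_\perp\in V^\perp$, the field $\ip{T,e}e_\perp=\ip{T,e}e_\perp-\ip{T,e_\perp}e$ belongs to $\so(n)T$. Hence $\ker(\Q|\W_0)=\R T'+\so(n)T$ in every case, and Lemma \ref{reduction} finishes the proof.
\end{proof}

\section{The optimal gradient inequality}\label{sec:LS}

In this section $\sigma$ is an elastica and $\He=\He_\sigma$. Orthogonality, the product $\ip{\cdot,\cdot}_\sigma$ and the norm $\|\cdot\|$ refer to the $H^2(ds)$-metric at $\sigma$. We put $X_0:=\ker\He$ and write $\pr_0$ for the orthogonal projection onto $X_0$.

\subsection{The critical manifolds}

\begin{proposition}\label{manifold}
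The orbit $\cC(\sigma)$ is a smooth embedded submanifold of $X$ with tangent space $X_0$ at $\sigma$. It contains every elastica sufficiently close to $\sigma$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $\sigma$ has constant speed. By Lemma \ref{spectrum}, $\He$ is invertible on $X_0^\perp$. So near $\sigma$ the set $\mathcal M:=\{\gamma:(1-\pr_0)F(\gamma)=0\}$ is a smooth graph over $\sigma+X_0$, tangent to $X_0$ at $\sigma$. It contains all elasticae near $\sigma$, and in particular the values of the map $\Xi$ in \eqref{Xi} near the origin.

By \eqref{kernel}, the derivative of $\pr_0(\Xi-\sigma)$ at the origin maps onto $X_0$. By the submersion theorem these values of $\Xi$ fill a neighbourhood of $\sigma$ in $\mathcal M$. Thus $\mathcal M$, $\cC(\sigma)$ and the set of all elasticae coincide near $\sigma$. The same argument applies at every point of the orbit.
\end{proof}

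\begin{theorem}[Gradient inequality with exponent $1/2$]\label{LS}
Let $0<\nu<\mu(\sigma)$. There is $c>0$ such that all $\gamma$ in an $H^2$-neighbourhood of $\sigma$ satisfy $\|\grad\E_\gamma\|_{H^2(ds),\gamma}\ge c\,|\E(\gamma)-\E(\sigma)|^{1/2}$ and
\begin{equation}\label{LSsharp}
\|\grad\E_\gamma\|^2_{H^2(ds),\gamma}\ge2\nu\,(\E(\gamma)-\E(\sigma)).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{manifold} we can write $\gamma=p+v$ with $p\in\cC(\sigma)$ and $v\in X_0^\perp$, where $(p,v)\to(\sigma,0)$ as $\gamma\to\sigma$. We expand at the critical point $p$. Since $DF$, $d^2\E$ and the metric are continuous, as $\gamma\to\sigma$ we have
\[
\|\grad\E_\gamma\|^2_{H^2(ds),\gamma}=\|\He v\|^2+o(\|v\|^2),\qquad
\E(\gamma)-\E(\sigma)=\tfrac12\ip{\He v,v}_\sigma+o(\|v\|^2).
\]
By Lemma \ref{spectrum}, the functions $x^2$ and $x^2-\nu x$ have a positive lower bound $c_0$ on $\spec\He\setminus\{0\}$. So both $\|\He v\|^2$ and $\|\He v\|^2-\nu\ip{\He v,v}_\sigma$ are at least $c_0\|v\|^2$. The two inequalities follow.
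\end{proof}

\subsection{The spectral gap}

\begin{lemma}\label{gap}
If $n\ge3$, or if $\sigma$ is a covered circle, then $\mu(\sigma)<2$.
\end{lemma}

\begin{proof}
Let $\sigma$ have unit speed. For a circle centred at the origin $\sigma''=-\lambda^2\sigma$. Then \eqref{dilation} shows that $\sigma$ is an eigenvector of $\He$ with eigenvalue $2\lambda^4/(1+\lambda^2+\lambda^4)\in(0,2)$.

Let $n\ge3$. By \eqref{JT} there is a compact interval $I$ on which $3k^2>\lambda^2$. Choose a smooth unit field $B$ on $I$ orthogonal to $T$ and $T'$, so that $\ip{B',T}=0$ too. Let $v:=\phi B$, where $\phi$ is smooth and supported in the interior of $I$. Then $v'\in\W_0$, and \eqref{split} gives
\begin{equation}\label{upper}
\ip{\He v,v}_\sigma=\Q(v')\le2\|v''\|_{L^2}^2\le2\|v\|^2-2\|\phi'\|_{L^2}^2 .
\end{equation}
The expression $\ip{v''''-v''+v,T}$ contains at most two derivatives of $\phi$, because $\ip{B,T}=\ip{B',T}=0$. Integration by parts therefore gives $|\ip{v,fT}_\sigma|\le C\|\phi\|_{L^2}\|f\|_{H^2}$. By \eqref{kernel}, $X_0$ is the sum of the closed space of fields $fT$ and a finite dimensional space of smooth fields. It follows that $\|\pr_0v\|\le C\|\phi\|_{L^2}$.

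Suppose that $\mu(\sigma)=2$. Then $\ip{\He v,v}_\sigma\ge2\|v\|^2-2\|\pr_0v\|^2$ whenever $v$ is orthogonal to the negative eigenspaces. With \eqref{upper} this gives $\|\phi'\|_{L^2}\le C\|\phi\|_{L^2}$ for all $\phi$ in a subspace of finite codimension. This contradicts the compactness of the embedding $H^1\subset L^2$.
\end{proof}

\begin{lemma}\label{circle}
For the once covered circle, $\mu=2\lambda^4/(1+\lambda^2+\lambda^4)$ if $n=2$, and $\mu=\mu_*$ if $n\ge3$.
\end{lemma}

\begin{proof}
Put $a_j:=1+\lambda^2j^2+\lambda^4j^4$. Identify the plane of the circle with $\mathbb C$, so that $\sigma=\lambda^{-1}e^{i\lambda s}$. Variations in this plane and variations normal to it are orthogonal for both the metric and $d^2\E_\sigma$.

For $v=\phi e^{i\lambda s}$ with $\phi$ real, the quantities in \eqref{split} satisfy $f'=\lambda\phi-\alpha$ and $w=(\phi'+\lambda f)e^{i\lambda s}$, and $\alpha$ is the mean of $\lambda\phi$. With \eqref{Qcircle} we get $d^2\E_\sigma(v,v)=2\int(\phi''+\lambda^2\phi)^2$. Tangential fields lie in the kernel. So for a general planar variation $v=e^{i\lambda s}\sum_{j\in\Z}c_je^{ij\lambda s}$ we have $\|v\|^2=L\sum_ja_{j+1}|c_j|^2$ and
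\[
d^2\E_\sigma(v,v)=L\lambda^4\Bigl[2(\operatorname{Re}c_0)^2+\sum_{j\ge2}(j^2-1)^2|c_j+\bar c_{-j}|^2\Bigr].
\]
The nonzero eigenvalues are therefore $2\lambda^4/a_1$ and, for $j\ge2$,
\[
\lambda^4(j^2-1)^2\Bigl(\frac1{a_{j+1}}+\frac1{a_{j-1}}\Bigr)
\ge\frac{\lambda^4}{a_1}\Bigl(\frac{(j-1)^2}{(j+1)^2}+\frac{(j+1)^2}{(j-1)^2}\Bigr)>\frac{2\lambda^4}{a_1}.
\]
Here we used $a_l\le l^4a_1$ for $l\ge1$.

For $v=\phi e_\perp$, with $e_\perp$ a unit normal to the plane, $d^2\E_\sigma(v,v)=2\int[\phi''^2-\lambda^2\phi'^2]$. The nonzero eigenvalues are $2\lambda^4j^2(j^2-1)/a_j$ for $j\ge2$. They increase with $j$, and the first is $24\lambda^4/a_2$.
\end{proof}

\section{Convergence}\label{sec:conv}

Fix an elastica $\sigma$ and write $\cC$, $\cB$, $\mu$ for $\cC(\sigma)$, $\cB(\sigma)$, $\mu(\sigma)$. Fix any $\nu\in(\mu/2,\mu)$. By Lemma \ref{spectrum} we can choose $\mu'\in(\mu,2\nu)$ outside $\spec\He_\sigma$. If $\mu<2$ we also arrange that $(\mu,\mu']$ contains no point of the spectrum.

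\begin{lemma}\label{decay}
There is $C$ such that, for all $\gamma_0\in\cB$ close to $\sigma$ and all $t\ge0$,
\[
\|\gamma(t)-\gamma_\infty\|_{H^2}+\|\partial_t\gamma(t)\|_{H^2}\le C\,(\E(\gamma_0)-\E(\sigma))^{1/2}e^{-\nu t}.
\]
\end{lemma}

\begin{proof}
The function $\delta(t):=\E(\gamma(t))-\E(\sigma)$ decreases to $0$. If it vanishes at some time, the trajectory is constant, so assume $\delta>0$. Take a closed ball about $\sigma$ on which \eqref{LSsharp} holds, $F$ is Lipschitz, and the metric is uniformly equivalent to the $H^2$-product. While $\gamma(t)$ is in this ball,
\[
\dot\delta=-\|\partial_t\gamma\|^2_{H^2(ds)}\le-2\nu\delta,\qquad
-\frac d{dt}\sqrt\delta\ge\sqrt{\nu/2}\;\|\partial_t\gamma\|_{H^2(ds)} .
\]
So the trajectory travels a distance at most $C\sqrt{\delta(0)}$ before leaving the ball. If $\gamma_0$ is close to $\sigma$ it therefore never leaves. Then $\|\gamma(t)-\gamma_\infty\|_{H^2}\le C\sqrt{\delta(t)}\le C\sqrt{\delta(0)}\,e^{-\nu t}$. The bound for $\partial_t\gamma=F(\gamma)-F(\gamma_\infty)$ follows.
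\end{proof}

For $\alpha>0$ let $Y_\alpha$ be the Banach space of continuous $y:[0,\infty)\to X$ with finite norm $\sup_te^{\alpha t}\|y(t)\|_{H^2}$. Let $Y^1_\alpha$ be the Banach space of $C^1$ maps with $y,\dot y\in Y_\alpha$. Suppose $\alpha\notin\spec\He_\sigma$, and let $\pr_{>\alpha}$ be the spectral projection of $\He=\He_\sigma$ for $(\alpha,\infty)$. Then
\begin{equation}\label{iso}
Y^1_\alpha\to Y_\alpha\times\pr_{>\alpha}X,\qquad y\mapsto(\dot y+\He y,\ \pr_{>\alpha}y(0))
\end{equation}
is an isomorphism. Indeed, by the spectral theorem the unique preimage of $(r,\xi)$ is
\[
y(t)=e^{-t\He}\xi+\int_0^te^{(t'-t)\He}\pr_{>\alpha}r(t')\,dt'-\int_t^\infty e^{(t'-t)\He}(1-\pr_{>\alpha})r(t')\,dt' .
\]
We write $X_+:=\pr_{>\nu}X$ for the positive spectral subspace.

\begin{proposition}\label{stable}
The basin $\cB$ is a smooth embedded submanifold of $\I^2$ of codimension $\ind\sigma$. The map $\cB\to X\times Y_\nu$, $\gamma_0\mapsto(\gamma_\infty,\gamma-\gamma_\infty)$, is smooth.
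\end{proposition}

\begin{proof}
For $p\in\cC$ near $\sigma$ and small $v\in X$, Taylor's formula gives
\[
F(p+v)=-\He_pv+G(p,v)[v,v],
\]
where $G$ is smooth with values in the bounded bilinear maps. For small $y\in Y_\nu$ put $\cR(p,y)(t):=G(p,y(t))[y(t),y(t)]$. The space $Y_\nu$ embeds in the space of continuous maps on the compact interval $[0,\infty]$, on which composition with a smooth map is smooth. Hence $\cR$ is smooth near $(\sigma,0)$, with values in $Y_{2\nu}$.

The curve $p+y$ is a trajectory exactly when the first equation in
\begin{equation}\label{LP}
\dot y+\He_py=\cR(p,y),\qquad\pr_{>\nu}y(0)=\xi
\end{equation}
holds. By \eqref{iso} and the implicit function theorem, \eqref{LP} has a unique small solution $y_{p,\xi}\in Y^1_\nu$ for $(p,\xi)\in\cC\times X_+$ near $(\sigma,0)$. It is smooth in $(p,\xi)$, we have $y_{p,0}=0$, and its $\xi$-derivative at $(\sigma,0)$ is $\xi\mapsto e^{-t\He_\sigma}\xi$. So the derivative of
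\[
\Theta(p,\xi):=p+y_{p,\xi}(0)
\]
at $(\sigma,0)$ is the inclusion of $X_0\oplus X_+$ in $X$. Thus $\Theta$ embeds a neighbourhood of $(\sigma,0)$ as a submanifold of codimension $\ind\sigma$, which is contained in $\cB$.

Conversely, let $\gamma_0\in\cB$ be close to $\sigma$. By Lemma \ref{decay}, $\gamma_\infty$ is close to $\sigma$ and $\gamma-\gamma_\infty$ is small in $Y^1_\nu$. By uniqueness in \eqref{LP}, $\gamma_0$ lies on this submanifold. This proves the proposition near $\sigma$, and likewise near each point of $\cC$.

For any $\gamma_0\in\cB$ there is $t_0$ such that $\Psi_{t_0}(\gamma_0)$ lies in such a neighbourhood of $\gamma_\infty$. The map $\Psi_{t_0}$ is a local diffeomorphism with $\Psi_{t_0}^{-1}(\cB)=\cB$, and $\gamma|_{[0,t_0]}$ depends smoothly on $\gamma_0$. So both assertions hold near $\gamma_0$.
\end{proof}

\begin{proposition}\label{expansion}
For all $\gamma_0\in\cB$ we have $\gamma-\gamma_\infty\in Y_\mu$. If $\mu<2$, then
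\[
\gamma(t)=\gamma_\infty+e^{-\mu t}v_\infty+\rho(t),\qquad\He_{\gamma_\infty}v_\infty=\mu v_\infty,\qquad\rho\in Y_{\mu'} .
\]
In this case the map $\cB\to X\times Y_{\mu'}$, $\gamma_0\mapsto(v_\infty,\rho)$, is smooth, and $\{v_\infty\ne0\}$ is open and dense in $\cB$.
\end{proposition}

\begin{proof}
First let $\gamma_0\in\cB$ be near $\sigma$. Put $p:=\gamma_\infty$, $y:=\gamma-p$ and $r:=\cR(p,y)\in Y_{2\nu}\subset Y_{\mu'}$. These depend smoothly on $\gamma_0$, and $\spec\He_p=\spec\He_\sigma$.

By \eqref{iso} at the point $p$, the equation $\dot y_1+\He_py_1=r$ has a solution $y_1\in Y^1_{\mu'}$. Then $y-y_1=e^{-t\He_p}v$ for some $v\in X$. This function tends to zero, so $v$ lies in the positive spectral subspace of $\He_p$. Hence $y\in Y_\mu$.

Suppose $\mu<2$, and let $\pr_\mu^p$ be the projection onto the $\mu$-eigenspace of $\He_p$. It is the integral of the resolvent over a fixed contour, so it is smooth in $p$. With $v_\infty:=\pr^p_\mu v$, the choice of $\mu'$ gives $\rho:=y-e^{-\mu t}v_\infty\in Y^1_{\mu'}$. Integrating the equation for $e^{\mu t}\pr^p_\mu y$ shows that
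\begin{equation}\label{vinf}
v_\infty=\pr^p_\mu\Bigl(y(0)+\int_0^\infty e^{\mu t}r(t)\,dt\Bigr),
\end{equation}
which is smooth in $\gamma_0$. Next, $\dot\rho+\He_p\rho=r$ and $\rho(0)=y(0)-v_\infty$. For $p$ near $\sigma$, the map \eqref{iso} with $\alpha=\mu'$ stays invertible when $\He$ is replaced by $\He_p$ in its first component. Its inverse is smooth in $p$, so $\rho$ is smooth in $\gamma_0$.

Let $\xi\ne0$ satisfy $\He_\sigma\xi=\mu\xi$. Since $r$ is quadratic in $y$, \eqref{vinf} gives $v_\infty=\varepsilon\xi+O(\varepsilon^2)$ at $\gamma_0=\Theta(\sigma,\varepsilon\xi)$. So the function $\ip{v_\infty,\xi}_\sigma$ on $\cB$ has nonzero differential near $\sigma$, and its zero set is nowhere dense there.

All assertions now extend to $\cB$ by means of $\Psi_{t_0}$, as in Proposition \ref{stable}, using $v_\infty=e^{\mu t_0}\,v_\infty\circ\Psi_{t_0}$.
\end{proof}

We can now prove the results stated in the introduction.

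\begin{proof}[Proof of Theorem \ref{main}]
Take $\sigma=\gamma_\infty$, which exists by Theorem \ref{OSthm}. The $H^2$-estimate is part of Proposition \ref{expansion}, and the conditions ensuring $\mu<2$ come from Lemma \ref{gap}.

For $v\in X$ write $v^\varepsilon:=v(\cdot+\varepsilon)$. Then $v\in H^m$ if and only if $\varepsilon\mapsto v^\varepsilon$ is a $C^{m-2}$ curve in $X$. In that case its $j$th derivative at $0$ is $\partial_u^jv$. By symmetry, the trajectory starting at $\gamma_0^\varepsilon$ is $\gamma(t)^\varepsilon$, and its limit is $\gamma_\infty^\varepsilon\in\cC$. So $\varepsilon\mapsto\gamma_0^\varepsilon$ is a $C^{m-2}$ curve in the embedded submanifold $\cB$. By Proposition \ref{stable}, the curve
\[
\varepsilon\mapsto\bigl(\gamma_\infty^\varepsilon,\ (\gamma-\gamma_\infty)^\varepsilon\bigr)\in X\times Y_\nu
\]
is of class $C^{m-2}$. Evaluation at time $t$ is a linear map $Y_\nu\to X$ of norm at most $e^{-\nu t}$. Hence $\gamma_\infty$ and $\gamma(t)$ lie in $H^m$, and
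\[
\|\partial_u^j(\gamma(t)-\gamma_\infty)\|_{H^2}\le Ce^{-\nu t}\qquad(0\le j\le m-2).
\]
As $\nu\in(\mu/2,\mu)$ was arbitrary, (i) follows.

If $\mu<2$, then $v_\infty=\lim_{t\to\infty}e^{\mu t}(\gamma(t)-\gamma_\infty)$. So the smooth map of Proposition \ref{expansion} sends $\gamma_0^\varepsilon$ to $(v_\infty^\varepsilon,\rho^\varepsilon)\in X\times Y_{\mu'}$. The same argument gives $v_\infty\in H^m$ and $\|\rho(t)\|_{H^m}\le Ce^{-\mu't}$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{basins}]
The assertions about $\cB(\sigma)$ are contained in Propositions \ref{stable} and \ref{expansion}. By Proposition \ref{manifold} the orbits are disjoint relatively open subsets of the set of all elasticae. As $X$ is separable, there are only countably many. Their basins cover $\I^2$ by Theorem \ref{OSthm}. Basins of index zero are open. The others are embedded submanifolds of positive codimension, so they are nowhere dense. By Baire's theorem the union of the basins of index zero is open and dense.

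We read off the elasticae of index zero from Theorem \ref{MB}. For $n=2$ they are the covered circles and the once covered figure eight. For $n\ge3$ there is only the once covered circle, since the index of a non-planar elastica is odd. On the open dense part of its basin where $v_\infty\ne0$, Lemma \ref{circle} and Proposition \ref{expansion} give $e^{\mu_*t}\|\gamma(t)-\gamma_\infty\|_{H^2}\to\|v_\infty\|_{H^2}>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{L2}]
Now $-\partial_t\gamma$ is the $L^2(ds)$-gradient of $\E$. By \cite[Proposition 1.1, Theorem 1.2]{MP} and scaling, the flow is smooth and global, and suitable reparametrisations of $\gamma(t)$ converge in every $C^m$ to a smooth elastica $\sigma$. So the length is bounded above and away from zero, and each arc length derivative of $\gamma_s$ and of $\partial_t\gamma$ is bounded uniformly in $t$.

Let $\delta(t):=\E(\gamma(t))-\E(\sigma)\ge0$. Inequality \eqref{LSsharp} is invariant under reparametrisation, so it holds at $\gamma(t)$ for large $t$. By duality $\|\grad\E_\gamma\|_{H^2(ds)}\le\|\partial_t\gamma\|_{L^2(ds)}$. Thus $\dot\delta=-\|\partial_t\gamma\|^2_{L^2(ds)}\le-2\nu\delta$ for large $t$, and
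\[
\int_t^{t+1}\|\partial_t\gamma\|^2_{L^2(ds)}\,dt'\le\delta(t)\le Ce^{-2\nu t}.
\]
By Sobolev embedding and interpolation,
\[
\|\partial_s^j\partial_t\gamma\|_{L^\infty}\le C\|\partial_t\gamma\|_{L^2(ds)}^{1/2}\|\partial_t\gamma\|_{H^{2j+2}(ds)}^{1/2}\le C_j\|\partial_t\gamma\|_{L^2(ds)}^{1/2}.
\]
H\"older's inequality on unit time intervals now gives
\begin{equation}\label{L1}
\int_t^\infty\|\partial_s^j\partial_t\gamma\|_{L^\infty}\,dt'\le C_je^{-\nu t/2}\qquad(j\ge0).
\end{equation}
Since $\partial_t\log|\gamma_u|=\ip{\partial_s\partial_t\gamma,\gamma_s}$, the function $\log|\gamma_u|$ is bounded uniformly in $t$. If it is bounded in $C^{j-1}$, then $\|f\|_{C^j}\le C\sum_{i\le j}\|\partial_s^if\|_{L^\infty}$ for all $f$, with $C$ independent of $t$. Applying this to $f=\ip{\partial_s\partial_t\gamma,\gamma_s}$ and using \eqref{L1}, we see that $\log|\gamma_u|$ is bounded in $C^j$. By induction this holds for all $j$. Then \eqref{L1} gives $\int_t^\infty\|\partial_t\gamma\|_{C^m}\,dt'\le C_me^{-\nu t/2}$. So $\gamma(t)$ converges at this rate to a smooth immersion, which is stationary and hence an elastica.
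\end{proof}

\begin{remark}
The only limits not covered by Lemma \ref{gap} are the figure eights when $n=2$. We have not decided whether $\mu=2$ occurs for them for some values of $\lambda$. Theorem \ref{main}(i) gives exponential convergence in $H^m$ in either case.
\end{remark}

\appendix
\section{Auxiliary lemmata}\label{app}

The index of a symmetric bilinear form is the largest dimension of a subspace on which it is negative definite, and its nullity is the dimension of its kernel. The first lemma is standard; compare \cite{Maddocks}.

\begin{lemma}\label{isotropic}
Let $\cG$ be a symmetric bilinear form of finite index on a real vector space. Let $Y$ be a finite dimensional subspace with $\cG|Y=0$ and $Y\cap\ker\cG=0$, and let $Y^\perp$ be its $\cG$-orthogonal space. Then
\[
\ind(\cG|Y^\perp)=\ind\cG-\dim Y,\qquad\ker(\cG|Y^\perp)=\ker\cG\oplus Y .
\]
In particular $\ind\cG\ge\dim Y$.
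\end{lemma}

\begin{proof}
For a basis $(y_i)$ of $Y$ the functionals $\cG(y_i,\cdot)$ are independent. Choose $z_j$ with $\cG(y_i,z_j)=\delta_{ij}$. On the span of the $y_i$ and $z_j$ the form has a matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$, so it is nondegenerate of index $\dim Y$ there. The whole space is the direct sum of this span and its $\cG$-orthogonal space $X'$. Both claims follow from $Y^\perp=Y\oplus X'$.
\end{proof}

\begin{lemma}\label{freeperiod}
Let $U$ be smooth, and let $\vartheta$ be a non-constant solution of $\vartheta'^2=U(\vartheta)$, $2\vartheta''=U_\vartheta(\vartheta)$ with minimal period $L/N$. Then the second derivative $\hat q$ of
\[
(\theta,\ell)\mapsto\int_0^L\bigl[\ell^{-1}\theta'^2+\ell\,U(\theta)\bigr]ds
\]
at $(\vartheta,1)$ has index $2N$ and nullity $1$ on $H^1(\R/L\Z)\times\R$.
\end{lemma}

\begin{proof}
The function $\psi:=\vartheta'$ solves $2\psi''=U_{\vartheta\vartheta}\psi$ and has exactly $2N$ zeros, all simple. Using $U_\vartheta=2\psi'$ and integrating by parts,
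\[
\hat q(x,c)=\int\bigl[2x'^2+U_{\vartheta\vartheta}x^2-8c\psi x'+2c^2\psi^2\bigr].
\]
A pair $(x,c)$ lies in the kernel exactly when $x$ is smooth and
\[
-2x''+U_{\vartheta\vartheta}x+4c\psi'=0,\qquad\int\bigl[2\psi x'-c\psi^2\bigr]=0 .
\]
The pair $(\psi,0)$ satisfies these equations. For any solution, the first equation shows that $\psi x'-\psi'x-c\psi^2$ is constant, and the second shows that the constant is zero. Thus $x$ vanishes at the zeros of $\psi$, and $x/\psi$ is a smooth periodic function with derivative $c$. So $c=0$ and $x\in\R\psi$. The nullity is $1$.

Let $x=\psi\eta$, where $\eta$ is smooth on each closed interval between consecutive zeros of $\psi$ and may jump at the zeros. Then $x\in H^1$. Integration by parts on each interval produces no boundary terms and gives
\[
\hat q(\psi\eta,c)=2\int\psi^2(\eta'-c)^2 .
\]
Every smooth $x$ vanishing at the zeros of $\psi$ is of this form. By density, $\hat q\ge0$ on the subspace of codimension $2N$ where $x$ vanishes at these zeros. So the index is at most $2N$.

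On the other hand, the pairs with $\eta'=c$ on each interval form a space of dimension $2N+1$ on which $\hat q$ vanishes. Lemma \ref{isotropic}, applied to a complement of the kernel in this space, shows that the index is at least $2N$.
\end{proof}

\end{document}
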